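# Random walks with general collisions in bounded regions of any shape; the long time tail and its crossover from the ballistic to the diffusive regime

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin relaxation and frequency shifts in a confined gas are fixed by correlation functions of the particle trajectories. For thermalizing collisions in a rectangular cell with specular walls, Swank, Petukhov and Golub computed these functions by the method of images and found a negative $t^{-1/2}$ tail in the velocity autocorrelation. We prove that the tail is present in every bounded Lipschitz cell, for every wall that preserves equilibrium, and for isotropic detailed-balance collision kernels with a relaxation gap. It equals $-(S/V)D^{3/2}/\sqrt{\pi t}$, where $S/V$ is the surface to volume ratio and $D$ the diffusion coefficient. The result is pointwise in time, comes with an error bound, and extends to arbitrary field profiles. For specular walls we find the surface term at every mean free path, from ballistic to diffusive times, in terms of the third absolute moment of the free displacement. As an application we locate the Larmor frequency at which the false electric dipole moment shift vanishes in a cell of any shape.

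## I. Introduction

A spin carried through an inhomogeneous field sees a field that varies randomly in time. To second order, its relaxation rates and frequency shifts are Fourier transforms of correlation functions along the trajectory [3]. One of these shifts imitates an electric dipole moment (EDM) and is an important systematic error in EDM searches.

Swank, Petukhov and Golub [1], extending [2], obtained the correlation spectra at all mean free paths for collisions that completely rethermalize the velocity. They also found a $t^{-1/2}$ tail in the velocity autocorrelation, in agreement with a one-dimensional Langevin calculation [4]. Their method of images needs a rectangular cell with specular walls. Specular cylinders were studied in [5], and rough walls without gas collisions in [6]. For rough walls with gas collisions, Rao and Golub [7] gave a model of rectangular cells with three parameters fitted to simulation.

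If the diffusion equation is assumed, the role of the shape is understood. Mitra, Sen, Schwartz and Le Doussal [8] found the short-time surface to volume law, whose frequency form is given in [9]. The shape-independent adiabatic relaxation rate was derived in [10].

For the kinetic equation with mixed specular and diffuse walls, exponential relaxation was proved in [11]. Zhu [12] proved convergence to diffusion in $C^{1,1}$ cells, with an error of order $\xi^{1/2}$ in the Knudsen number $\xi$. Such estimates do not determine the tail. It is of order $\xi$ or smaller, and it is a second time derivative of the position correlation.

Here we derive the tail from the kinetic equation for general cells, walls and kernels (Theorem 2). The route is an estimate of the spectrum that is uniform in complex frequency (Theorem 1). For specular walls we then continue the surface to volume law into the ballistic regime (Theorem 3).

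Several tools are borrowed. Trial functions cut off at the wall are standard in homogenization, and errors quadratic in the residual are standard in variational transport theory. Bogovskii's solution of the divergence equation was used for kinetic decay estimates in [13]. The translation argument of Appendix A is adapted from Savaré [14].

## II. The Model

### A. Preliminaries: thermalizing collisions in a rectangular cell

Write $\theta=kT/m$. For thermalizing collisions at rate $1/\tau_c$, the Fourier–Laplace transform of the free propagator is [1]

$$
p(q,s)=\frac{F_0}{1-F_0/\tau_c},\qquad F_0=\int_0^\infty e^{-(s+1/\tau_c)t-\theta q^2t^2/2}\,dt. \tag{1}
$$

For a cell of size $L$, put $\tau_b=L/\sqrt\theta$ and $\xi=\tau_c/\tau_b$. Between specular planes a distance $L$ apart, the intermediate-time result of [1] is

$$
\langle v_x(0)v_x(t)\rangle\approx\theta e^{-t/\tau_c}-\frac{2}{\sqrt\pi}\,\xi\,\theta\,(t/\tau_c)^{-1/2}. \tag{2}
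$$

It is argued in [1] that (1) holds for every kernel with a $1/v$ cross section. That argument takes the velocity distribution to be Maxwellian at each point, which a propagator need not be. For example, a Keilson–Storer kernel that retains a mean fraction $\varpi$ of the velocity gives a free autocorrelation $\theta e^{-(1-\varpi)t/\tau_c}$. General kernels therefore need a separate treatment.

### B. From thermalizing collisions to a general kernel

Away from the wall, let the velocity $v\in\mathbb R^d$ be a strong Markov process with right-continuous paths and generator $-\mathcal L$. Let $\Pi$ be the average over the Maxwellian $M$, and let $Q=1-\Pi$. We assume:

- **(C1)** $\mathcal L$ is self-adjoint in $L^2(M)$ and commutes with rotations and reflections.
- **(C2)** $\mathcal L\ge Q/\tau_c$.
- **(C3)** The mean deceleration $\mathcal Lv$ belongs to $L^6(M)$.

The thermalizing model is $\mathcal L=Q/\tau_c$. Keilson–Storer kernels, Langevin dynamics and hard-sphere scattering in a heat bath are also included.

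Let $R^\infty(t)$ be the free autocorrelation of one velocity component. Its Laplace transform $D(s)$ is given by

$$
\chi_s=(s+\mathcal L)^{-1}v,\qquad \Pi(v_i\chi_{s,j})=D(s)\delta_{ij}. \tag{3}
$$

The function $\chi_s$ is odd in $v$, and $D=D(0)$ is the diffusion coefficient. We put $\tau_d=L^2/D$. In the lemmas and proofs we use units with $\theta=\tau_c=1$, so that $L=1/\xi$.

For $\operatorname{Re}s\ge-1/4$,

$$
\|(1+|v|)\chi_s\|_{L^2(M)}\le C/(1+|s|). \tag{4}
$$

Indeed, $e^{-t\mathcal L}$ contracts $L^6$, and on mean-zero functions it decays as $e^{-t}$ in $L^2$. Hölder's inequality gives $\|e^{-t\mathcal L}h\|_3\le e^{-t/2}\|h\|_6$ for such $h$. Apply this to $v$ and $\mathcal Lv$, use $s\chi_s=v-(s+\mathcal L)^{-1}\mathcal Lv$, and apply Hölder's inequality once more.

### C. The cell, the wall and the correlation functions

The cell is $\Omega=L\Omega_0$, where $\Omega_0$ is a fixed bounded connected Lipschitz domain. Edges, corners and nonconvex shapes are allowed. The volume is $V$, the wall area is $S$, the outward normal is $n$, and the distance to the wall is $z(x)$.

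The wall re-emits each particle at once from the point of impact, by any law that maps the incident Maxwellian flux onto the emitted one. The law may vary along the wall and need not be reciprocal. Specular, diffuse and mixed walls are examples.

Brackets denote equilibrium averages, and $\|f\|^2=\langle|f|^2\rangle$. We write $(f,g)=\langle fg\rangle$, without complex conjugation. Let $A$ be the generator of the walk and $A^T$ its transpose. Only two of their properties are used.

- **(W1)** $A$ generates a contraction semigroup, and $\operatorname{Re}(\bar f,Af)\le-\|Qf\|^2/\tau_c$.
- **(W2)** Let $f=\phi(x)+\psi(x)h(v)$, where $\phi\in H^1(\Omega)$, $\psi\in H^1_0(\Omega)$, and $|v|h$ and $\mathcal Lh$ are in $L^2(M)$. Then $f$ is in the domains of $A$ and $A^T$, with $Af=v\cdot\nabla f-\mathcal Lf$ and $A^Tf=-v\cdot\nabla f-\mathcal Lf$.

Property (W2) holds because such an $f$ does not jump at a wall collision, in either the forward or the time-reversed walk. Property (W1) is the H-theorem. For bounded $\mathcal L$ it follows from $A=A_0-\mathcal L$, since the collisionless motion generated by $A_0$ preserves equilibrium and is a contraction by Jensen's inequality. For unbounded $\mathcal L$ it is the usual consequence of Green's formula and the Darrozès–Guiraud inequality [15], and we include it in the definition of the walk.

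Consider real fields $a(x)=La_0(x/L)$ and $b(x)=Lb_0(x/L)$, with zero mean in the cell. The profiles $a_0,b_0$ are fixed $C^2$ functions of compact support in $\mathbb R^d$, with first and second derivatives bounded by one in $\Omega_0$. Put $g_b=v\cdot\nabla b$ and

$$
R_{ab}(t)=\langle\dot a(0)\dot b(t)\rangle=(g_a,e^{tA}g_b).
$$

When $a$ and $b$ are Cartesian coordinates in the cell, this is the velocity correlation function.

Let $K_{ab}(s)$ and $\mathcal C_{ab}(s)$ be the Laplace transforms of $R_{ab}(t)$ and $\langle a(0)b(t)\rangle$. Since $g_b=Ab$ and $g_a=-A^Ta$,

$$
K_{ab}(s)=s\langle ab\rangle-s^2\mathcal C_{ab}(s). \tag{5}
$$

We shall need a bulk and a surface coefficient,

$$
I_{ab}=\langle\nabla a\cdot\nabla b\rangle,\qquad W_{ab}=\frac1V\int_{\partial\Omega}\partial_na\,\partial_nb\,dS. \tag{6}
$$

Constants $C,c>0$ depend only on $\Omega_0$ and on the dimensionless kernel. They do not depend on $L$ or on the wall law.

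### D. Diffusion theory

Let $\phi_j$, $j\ge1$, be the nonconstant Neumann eigenfunctions of $-\nabla^2$, with eigenvalues $k_j^2$ and $\|\phi_j\|=1$. Put $b_j=\langle b\phi_j\rangle$ and

$$
w_b=\sum_j\frac{k_j^2b_j}{\lambda+k_j^2}\phi_j,\qquad u_b=b-w_b,\qquad N_{ab}(\lambda)=\sum_j\frac{k_j^4a_jb_j}{\lambda+k_j^2}. \tag{7}
$$

Then $-\nabla^2u_b=\lambda w_b$ with the Neumann condition, and $\langle\nabla a\cdot\nabla u_b\rangle=I_{ab}-N_{ab}$. For $t>0$, diffusion theory predicts

$$
R^{\rm diff}_{ab}(t)=-D^2\sum_jk_j^4a_jb_j\,e^{-Dk_j^2t}, \tag{8}
$$

whose Laplace transform is $-DN_{ab}(s/D)$.

**Lemma 1.** *Let $\xi\le1$, and let $|\arg\lambda|\le3\pi/4$ or $|\lambda|\le k_1^2/2$. Then*

$$
|N_{ab}|+\|\nabla w_b\|^2+|\lambda|\|w_b\|^2\le C\min(1,\xi|\lambda|^{-1/2}), \tag{9}
$$

$$
\langle|\nabla u_b|^2\,1_{z<2}\rangle\le C\xi. \tag{10}
$$

*As $|\lambda|L^2\to\infty$ with $\operatorname{Re}\lambda\ge0$, and as $t/\tau_d\to0$, respectively,*

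$$
\sqrt\lambda\,N_{ab}=W_{ab}+o(1/L),\qquad R^{\rm diff}_{ab}(t)=-\big[W_{ab}+o(1/L)\big]\frac{D^{3/2}}{\sqrt{\pi t}}. \tag{11}
$$

For smooth cells and linear fields, (11) is the law of [8,9]. The general proof is in Appendix A.

## III. Stochastic motion in bounded domains

### A. Spectrum of the correlation functions in a cell of any shape

Define

$$
K^0_{ab}(s)=D(s)\big[I_{ab}-N_{ab}(s/D)\big]=D(s)\sum_j\frac{s\,k_j^2a_jb_j}{s+Dk_j^2}. \tag{12}
$$

**Theorem 1.** *For $\xi\le1$, every wall law, and $\operatorname{Re}s\ge0$,*

$$
|K_{ab}(s)-K^0_{ab}(s)|\le C\xi D\,\frac{\min(1,|s|\tau_d)^2}{1+|s|\tau_c}. \tag{13}
$$

At $s=i\omega$ and $a=b$, each factor of (12) is a superposition of terms lying in one quadrant, so the terms cannot cancel. The relative error of $K^0_{bb}$ is therefore $O(\xi)$ at every frequency. The power spectrum of the field is $2\operatorname{Re}K_{bb}(i\omega)/\omega^2$, and its relative error is $O(\xi(1+|\omega|\tau_c))$.

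We need two further lemmas, proved in Appendices B and C. The first replaces a flux that slips along the wall by one that vanishes there.

**Lemma 2.** *Let $0<r\le L$. Let $Y$ and $\nabla\cdot Y$ be square integrable, with $Y\cdot n=0$ in the weak sense. There is a vector field $F\in H_0^1(\Omega)$ with $\nabla\cdot F=\nabla\cdot Y$ and*

$$
\|F\|+r\|\nabla F\|\le C(\|Y\|+r\|\nabla\cdot Y\|). \tag{14}
$$

**Lemma 3.** *Let $\xi\le1$ and $m(s)=\min(1,\xi^2+|s|)$. For a small constant $\kappa>0$, the resolvent $G(s)=(s-A)^{-1}$ exists on mean-zero functions throughout $\Gamma=\{s:\operatorname{Re}s\ge-\kappa m(s)\}$, and*

$$
\|G(s)\|\le C/m(s),\qquad \|QG(s)Q\|\le C. \tag{15}
$$

We take $\kappa\le1/8$, and small enough that Lemma 1 applies to $\lambda=s/D$ for all $s\in\Gamma$. We prove (13) on the whole of $\Gamma$, where $K_{ab}=(g_a,Gg_b)$.

**Frequencies $|s|\le2$.** Put $\eta=\min(1,(z-1)_+)$. Apply Lemma 2 with $r=1$ to $Y=(1-\eta)\nabla u_b$, and add $\eta\nabla u_b$ to the resulting field. This gives $F_b\in H_0^1$ with $\nabla\cdot F_b=-\lambda w_b$ and

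$$
\|F_b-\nabla u_b\|^2+\|\nabla F_b\|^2\le C\xi. \tag{16}
$$

To check (16), use (10) together with $\|\nabla^2u_b\|^2=|\lambda|^2\|w_b\|^2\le C\xi$. The field $\eta\nabla u_b$ is in $H^1_0$ by interior regularity. Its gradient is controlled by its divergence and curl, which involve only the Laplacian of $u_b$ and $\nabla u_b$ in the layer $z<2$.

The difference $F_b-\nabla u_b$ has no divergence and no normal component. It is therefore orthogonal to every gradient.

With $\alpha=D(s)/D$, take the trial functions

$$
f_b=-\alpha w_b+\chi_s\cdot F_b,\qquad \tilde f_a=\alpha w_a+\chi_s\cdot F_a.
$$

By (W2) they are admissible for every wall. Since $\Pi[v\cdot\nabla(\chi_s\cdot F_b)]=-\alpha sw_b$, direct substitution gives

$$
\begin{aligned}
(s-A)f_b&=g_b+r_b,& r_b&=v\cdot Z_b-e_b,\\
(s-A^T)\tilde f_a&=g_a+\tilde r_a,& \tilde r_a&=v\cdot Z_a+e_a,
\end{aligned} \tag{17}
$$

where

$$
Z_b=F_b-\nabla u_b+(\alpha-1)\nabla w_b,\qquad e_b=Q\big[v\cdot\nabla(\chi_s\cdot F_b)\big].
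$$

Both residuals have zero velocity average. Their norms are at most $C\xi^{1/2}$, by (4), (9), (16) and $|\alpha-1|\le C|s|$. From (17),

$$
K_{ab}=(g_a,f_b)-(\tilde f_a,r_b)+(\tilde r_a,Gr_b). \tag{18}
$$

The first term is $D(s)\langle\nabla a\cdot F_b\rangle=D(s)\langle\nabla a\cdot\nabla u_b\rangle=K^0_{ab}$. The third is $O(\xi)$ by the second bound in (15). Because $e_b$ is even in $v$, the second is

$$
(\tilde f_a,r_b)=D(s)\Big[\langle(F_a-\nabla u_a)\cdot(F_b-\nabla u_b)\rangle+(\alpha-1)\lambda\langle w_aw_b\rangle\Big]=O(\xi).
$$

Thus $|K_{ab}-K^0_{ab}|\le C\xi$.

**Frequencies $|s|\ge1$.** Now take $\eta=\min(1,z/\delta)$ with $0<\delta\le1$, and put

$$
\psi_b=\eta\,\chi_s\cdot\nabla b,\qquad p_b=(1-\eta)g_b,\qquad q_b=v\cdot\nabla\psi_b.
$$

The functions $p_b$ and $q_b$ have zero mean, and

$$
g_b=(s-A)\psi_b+p_b+q_b,\qquad g_a=(s-A^T)\psi_a+p_a-q_a.
$$

Since $(\psi_a,q_b)=0$ by parity, we obtain

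$$
K_{ab}-D(s)I_{ab}=-D(s)\langle(1-\eta)^2\nabla a\cdot\nabla b\rangle+\big(p_a-q_a,\,G(p_b+q_b)\big). \tag{19}
$$

The layer $z<\delta$ occupies a fraction at most $C\delta\xi$ of the cell. Hence

$$
\|p_b\|^2\le C\delta\xi,\qquad \|q_b\|^2\le C\xi/(\delta|s|^2). \tag{20}
$$

With $\delta=1/|s|$, equation (15) shows that (19) is $O(\xi/|s|)$. Also $D(s)N_{ab}=O(\xi|s|^{-3/2})$, so (13) holds in this range.

**Frequencies $|s|\le\kappa\xi^2$.** In this disc $K_{ab}$ and $K^0_{ab}$ are analytic. By (5) and (12), both equal $s\langle ab\rangle+O(s^2)$. Their difference is at most $C\xi$, so Schwarz's lemma improves the bound to $C\xi(|s|/\xi^2)^2$. This completes the proof of Theorem 1. ∎

### B. The long time tail for general cells, walls and kernels

**Theorem 2.** *For $\xi\le1$, every wall law, and every $t>0$,*

$$
\big|R_{ab}(t)-I_{ab}R^\infty(t)-R^{\rm diff}_{ab}(t)\big|\le C\,\theta\,\xi\,\frac{\tau_c}{t}\,e^{-ct/\tau_d}. \tag{21}
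$$

*Consequently, as $t/\tau_c\to\infty$ and $t/\tau_d\to0$,*

$$
R_{ab}(t)=I_{ab}R^\infty(t)-\big[W_{ab}+o(1/L)\big]\frac{D^{3/2}}{\sqrt{\pi t}}, \tag{22}
$$

*uniformly in the wall law.*

The tail has size $\theta\xi(\tau_c/t)^{1/2}$. The error in (21) is smaller by a factor $(\tau_c/t)^{1/2}$. Summing (22) over the coordinates gives

$$
\langle v(0)\cdot v(t)\rangle=d\,R^\infty(t)-\frac SV\,\frac{D^{3/2}}{\sqrt{\pi t}}\,\big[1+o(1)\big]. \tag{23}
$$

For a rectangular cell $W_{xx}=2/L_x$, and (22) reduces to (2). For a sphere of radius $R$, or across the axis of a cylinder of radius $R$, $W_{xx}=1/R$. The kernel enters the tail only through $D$, and the wall law does not enter at all.

*Proof.* The function inside the absolute value in (21) has Laplace transform

$$
E(s)=K_{ab}-D(s)I_{ab}+DN_{ab}(s/D)=K_{ab}-K^0_{ab}+[D-D(s)]N_{ab}(s/D).
$$

This is analytic on $\Gamma$. By (9) and (13), $|E(s)|\le C\xi(1+|s|)^{-1/2}$ there.

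That decay is too slow for absolute convergence of the inversion integral. We supplement it with

$$
\int_{|y|\ge1}|E'(x+iy)|\,dy\le C\xi,\qquad -\kappa\le x\le1. \tag{24}
$$

To prove (24), let $s=x+iy$ and use (19) with $\delta=1$. Then $p_b$ does not depend on $s$. By (4) and Cauchy's estimate, $\|q_b\|+\|\partial_sq_b\|\le C\xi^{1/2}/|s|$.

Plancherel's theorem and contractivity give $\int\|G(1+iy)p_b\|^2dy\le\pi\|p_b\|^2$. The resolvent identity

$$
G(x+iy)=\big[1+(1-x)G(x+iy)\big]G(1+iy)
$$

and (15) transfer this bound, up to a constant, to $\operatorname{Re}s=x$, $|y|\ge1$. The same holds for the transpose $G^T$.

The derivative of the last term in (19) is

$$
-\big(G^T(p_a-q_a),G(p_b+q_b)\big)-\big(\partial_sq_a,G(p_b+q_b)\big)+\big(G^T(p_a-q_a),\partial_sq_b\big).
$$

Every factor has norm at most $C\xi^{1/2}$ in $L^2(|y|\ge1)$, so this contributes $C\xi$ to (24). The other terms of $E'$ are integrable with the same bound. Indeed $|D'(s)|\le C|s|^{-2}$ by the spectral theorem, and $|N_{ab}'|=|\langle w_aw_b\rangle|\le C\xi|\lambda|^{-3/2}$ by (9). This proves (24).

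By (24), the Laplace inversion formula holds for each $t>0$. Since $E\to0$ at infinity, we may move the contour to

$$
s=-\kappa\min(1,\xi^2+|y|)+iy.
$$

The part $|y|\le1$ contributes at most

$$
C\xi\int_0^1e^{-\kappa(\xi^2+y)t/2}\,dy\le C\xi\,t^{-1}e^{-\kappa\xi^2t/2}.
$$

On the two remaining half-lines we integrate by parts once and use (24). They contribute at most $C\xi t^{-1}e^{-\kappa t}$. This proves (21), and (22) follows from (11). ∎

### C. The surface term from ballistic to diffusive motion

For specular walls the surface term can be found at all times before the particle crosses the cell, whatever the mean free path. Let $X(t)=\int_0^tv_1\,dt'$ be one component of the displacement in free space, and let $\sigma(t)^2=\langle X(t)^2\rangle$. Define

$$
\Psi(t)=\big\langle v_1(0)\,v_1(t)\,|X(t)|\big\rangle=\frac16\frac{d^2}{dt^2}\big\langle|X(t)|^3\big\rangle .
$$

The two forms agree by stationarity: differentiate $\langle|\int_{t_1}^{t_2}v_1\,dt'|^3\rangle$ once in each endpoint.

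**Theorem 3.** *Let the wall be specular, and $C^1$ outside a closed set of zero area. As $\sigma(t)/L\to0$,*

$$
R_{ab}(t)=I_{ab}R^\infty(t)-W_{ab}\Psi(t)+o\!\left(\frac{\sigma(t)^3}{Lt^2}\right), \tag{25}
$$

*uniformly in $t/\tau_c$ and in $0<\xi<\infty$. The limiting forms are*

$$
\Psi(t)\sim\sqrt{8/\pi}\;\theta^{3/2}\,t\quad(t\ll\tau_c),\qquad \Psi(t)=\frac{D^{3/2}}{\sqrt{\pi t}}\Big[1+O\big(\sqrt{\tau_c/t}\big)\Big]\quad(t\gg\tau_c). \tag{26}
$$

*Proof.* It suffices to consider sequences along which $t/\tau_c\to T\in[0,\infty]$. Suppose first that $T<\infty$. Then $\sigma$ is comparable to $t$, and we need an error $o(t/L)$.

Let $\tilde v$ be the stationary free velocity process and $\mathbf X$ its time integral. By (C1), the confined walk can be realized as $v=O\tilde v$, where $O$ is the product of the reflections made so far. Put $U=\sup_{t'\le T+1}|\tilde v(t')|$. The process $\tilde v+\int(\mathcal Lv)(\tilde v)\,dt'$ is a martingale, so (C3) and Doob's inequality give $\langle U^6\rangle<\infty$.

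Compare the particle with a ghost that has the same starting point $x$ and velocity $\tilde v$, and that ignores the wall. For the ghost, expand $\nabla b(x+\mathbf X)$ to first order in $\mathbf X$. The zeroth order gives $I_{ab}R^\infty$. The first order is odd under $\tilde v\to-\tilde v$ and averages to zero. The remainder is $o(t/L)$ by dominated convergence.

The particle and the ghost agree unless $z(x)\le Ut$. The difference between their values of $\dot a(0)\dot b(t)$, averaged over $x$, is therefore at most $CU^3t/L$. By dominated convergence we may fix the path $\tilde v$ when taking the limit.

By (A1) below, a neighborhood of the edges contributes in proportion to its area, which can be made arbitrarily small. At any other wall point, measure lengths in units of $t$. The wall then converges in $C^1$ to its tangent plane, and the volume element becomes $dS\,dz$. The rescaled free path also converges, to a straight line if $T=0$.

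By the area formula, for almost every starting depth the limiting ghost path meets the plane finitely often. Each meeting is transversal, occurs at a continuity time of the velocity, and is not at an endpoint. Such reflections are stable under $C^1$ perturbations of the wall. In the limit the confined path is thus the ghost path folded in the plane, and

$$
v(t)=\tilde v(t)-2n\,\big(n\cdot\tilde v(t)\big)\,1_{\{n\cdot\mathbf X(t)>z\}}.
$$

Integrating over $z$, we find that the wall changes the correlation function by

$$
-\frac2V\int_{\partial\Omega}dS\;\partial_nb\,\Big\langle(\tilde v(0)\cdot\nabla a)\,(n\cdot\tilde v(t))\,(n\cdot\mathbf X(t))_+\Big\rangle+o(t/L).
$$

The tangential part of $\nabla a$ drops out by reflection symmetry. The symmetry $\tilde v\to-\tilde v$ replaces $2(n\cdot\mathbf X)_+$ by $|n\cdot\mathbf X|$. What remains is $-W_{ab}\Psi(t)$, which proves (25) for finite $T$.

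The first limit in (26) follows from $\langle|v_1|^3\rangle=\sqrt{8/\pi}\,\theta^{3/2}$. For the second, take $a=b=x_1$, fix $t/\tau_c$, and let $\xi\to0$. Comparing the case just proved with (21) and (11) gives $|\Psi(t)-D^{3/2}/\sqrt{\pi t}|\le C/t$.

Finally, if $T=\infty$, then $\sigma^2\sim2Dt$ and $t/\tau_d\to0$. In this case (25) follows from (22) and (26). ∎

The function $\Psi$ is explicit in the standard models. For thermalizing collisions use

$$
|X|^3=\frac{12}\pi\int_0^\infty q^{-4}\Big(\cos qX-1+\tfrac12q^2X^2\Big)dq.
$$

This gives the Laplace transform

$$
\hat\Psi(s)=\frac2\pi\int_0^\infty\frac{s^2p(q,s)-s+q^2D(s)}{q^4}\,dq,\qquad D(s)=\frac{\theta\tau_c}{1+s\tau_c}, \tag{27}
$$

with $p$ given by (1). The free propagator of [1] thus determines the surface term in cylinders, spheres and all other cells covered by Theorem 3.

For Langevin dynamics $X$ is Gaussian, so that

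$$
\Psi=\frac13\sqrt{\frac2\pi}\,\frac{d^2\sigma^3}{dt^2},\qquad \sigma^2=2\theta\tau_c\big[t-\tau_c(1-e^{-t/\tau_c})\big].
$$

Since $\Psi(t)$ differs from $D^{3/2}/\sqrt{\pi t}$, Theorem 3 also shows that the factor $\xi$ in (21) cannot be replaced by $o(\xi)$.

### D. Application to the false EDM shift

Let the holding field and the electric field be parallel, with Larmor frequency $\omega$, and let $B_x,B_y$ be the transverse perturbing fields. By (5), the expression used in [1,3] for the shift linear in the electric field becomes

$$
\delta\omega\propto\omega^{-1}\operatorname{Im}\big[K_{B_xx}(i\omega)+K_{B_yy}(i\omega)\big].
$$

The prefactor does not depend on the motion. Put

$$
I=\langle\partial_xB_x+\partial_yB_y\rangle,\qquad W=\frac1V\int_{\partial\Omega}(n_x\partial_nB_x+n_y\partial_nB_y)\,dS,
$$

and assume that both are nonzero. Also put $\tau_*=-D'(0)/D$, which equals $\tau_c$ for thermalizing collisions.

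For $1/\tau_d\ll\omega\ll1/\tau_c$, equations (11)–(13) give

$$
\delta\omega\propto\frac D\omega\left[W\sqrt{\frac D{2\omega}}\,\big(1+o(1)\big)-I\,\omega\tau_*\big(1+o(1)\big)\right]. \tag{28}
$$

The error (13) is absorbed in the first term, relative to which it is $O(\sqrt{\omega\tau_c})$.

If $W/I>0$, the shift changes sign in this range. As $\xi\to0$, every zero in the range is asymptotic to

$$
\omega_*=\left(\frac{D\,W^2}{2\tau_*^2I^2}\right)^{1/3}. \tag{29}
$$

This frequency does lie in the range, because $\omega_*\tau_c$ is of order $\xi^{2/3}$.

The dependence of the shift on collisions was studied for particular cells in [1,5]. Equation (29) holds for any shape and field profile, and does not depend on the roughness of the wall. For a uniform gradient symmetric about the holding field, $W/I=1/R$ in a coaxial cylinder and $W/I=1/L_x+1/L_y$ in a rectangular cell. For thermalizing collisions in a cylinder, $\omega_*=(\theta/2\tau_cR^2)^{1/3}$.

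## IV. Conclusion

The $t^{-1/2}$ tail found in [1] is a general property of confined kinetic motion. Its amplitude depends only on the diffusion coefficient and one surface integral, for any Lipschitz cell, any equilibrium-preserving wall and any kernel satisfying (C1)–(C3). For specular walls it is the late-time limit of a single crossover function that describes the surface term at every mean free path.

We have not computed the numerical constants in the error bounds, or the crossover function for nonspecular walls. When $\xi\gtrsim1$, our results cover only times before the particle crosses the cell. At later times in that regime they do not replace the exact rectangular-cell formula of [1].

## Appendix A: Proof of Lemma 1

We use two geometric facts about Lipschitz domains.

First, local cone directions can be combined by a partition of unity into a smooth outward field $e$. It satisfies $|e|\le1$, $|\nabla e|\le C/L$, and $e\cdot n\ge c$ on the wall. For $x\in\Omega$ and $0<\beta\le cL$, the point $x-\beta e(x)$ lies in $\Omega$ at distance at least $c\beta$ from the wall.

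Second, for continuous $h$,

$$
\lim_{\epsilon\to0}\frac1\epsilon\int_{z<\epsilon}h\,dx=\int_{\partial\Omega}h\,dS. \tag{A1}
$$

For $h=1$ this is the theorem that the one-sided Minkowski content of a compact set with Lipschitz boundary equals its perimeter [16], applied to the complement of $\Omega$ in a large closed ball. The general case follows because perimeter is lower semicontinuous on open sets and the total masses converge.

**Proof of (9).** For $\lambda>0$ put $\|\phi\|_\lambda^2=\|\nabla\phi\|^2+\lambda\|\phi\|^2$. Let $(\cdot,\cdot)_\partial$ be the inner product with measure $dS/V$. Expansion in eigenfunctions and Green's formula give

$$
N_{bb}^{1/2}=\sup_\phi\frac{\langle\nabla b\cdot\nabla\phi\rangle}{\|\phi\|_\lambda}=\sup_\phi\frac{(\partial_nb,\phi)_\partial-\langle\phi\nabla^2b\rangle}{\|\phi\|_\lambda}. \tag{A2}
$$

The first form shows that $N_{bb}\le1$. For $\lambda\ge\xi^2$, the divergence theorem applied to $e\phi^2$ gives $\|\phi\|_\partial^2\le C\lambda^{-1/2}\|\phi\|_\lambda^2$. Since $\|\partial_nb\|_\partial^2\le C\xi$ and $|\nabla^2b|\le C\xi$, the second form gives $N_{bb}\le C\xi\lambda^{-1/2}$.

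For complex $\lambda$ in the stated region, $|\lambda+k_j^2|\ge c(|\lambda|+k_j^2)$. The series (7) and the Cauchy–Schwarz inequality then give (9).

**Proof of (10).** By (9), $\|\nabla u_b\|\le C$, so we may assume that $\xi$ is small. Drop the subscript $b$. Choose a constant $\beta$ such that $T(x)=x-\beta e(x)$ maps $\Omega$ into $\{z>2\}$. Its Jacobian matrix is $1+O(\xi)$, so

$$
\|\nabla(u\circ T)\|^2\le(1+C\xi)\langle|\nabla u|^21_{z>2}\rangle.
$$

By convexity, the left side is at least $\|\nabla u\|^2+2\operatorname{Re}\langle\nabla\bar u\cdot\nabla(u\circ T-u)\rangle$. Therefore

$$
\langle|\nabla u|^21_{z<2}\rangle\le C\xi+2\,\big|\langle\nabla\bar u\cdot\nabla(u\circ T-u)\rangle\big|.
$$

Insert $u=b-w$ in the last factor. The part containing $b$ is $O(\xi)$, because $|\nabla(b\circ T-b)|\le C\xi$. By the weak Neumann equation and (9), the part containing $w$ has modulus

$$
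|\lambda|\,\big|\langle\bar w\,(w\circ T-w)\rangle\big|\le C|\lambda|\,\|w\|\,\|\nabla w\|\le C\xi.
$$

**Proof of (11).** By scaling and polarization take $L=1$ and $a=b$. Let $\mu=\sqrt\lambda\to\infty$ through real values. For $j\in L^2(\partial\Omega)$ define the seminorm

$$
\nu(j)=\mu^{1/2}\sup_\phi\frac{(j,\phi)_\partial}{\|\phi\|_\lambda}\le C\|j\|_\partial .
$$

By (A2) it suffices to show that $\nu(j)\to\|j\|_\partial$. From (A1), $2\mu\langle h^2e^{-2\mu z}\rangle\to\|h\|_\partial^2$.

For the lower bound take $\phi=he^{-\mu z}$ with $h$ smooth. Then $\|\phi\|_\lambda^2=\mu(\|h\|_\partial^2+o(1))$. Letting $h\to j$ in $L^2(\partial\Omega)$ gives $\liminf\nu(j)\ge\|j\|_\partial$.

For the upper bound take $Y=He^{-\mu z}$, with $H$ a smooth vector field. Then

$$
(H\cdot n,\phi)_\partial=\langle Y\cdot\nabla\phi+\phi\nabla\cdot Y\rangle\le\big(\|Y\|^2+\mu^{-2}\|\nabla\cdot Y\|^2\big)^{1/2}\|\phi\|_\lambda .
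$$

Each term in the parentheses is at most $(\|H\|_\partial^2+o(1))/2\mu$. Hence $\limsup\nu(j)\le\|H\|_\partial+C\|j-H\cdot n\|_\partial$. Now let $H\to jn$.

This proves the first limit in (11) for real $\lambda$. Vitali's theorem and (9) extend it to $\operatorname{Re}\lambda\ge0$.

Finally, $\sum_jk_j^4b_j^2e^{-k_j^2t}$ is positive and decreasing, with Laplace transform $N_{bb}$. Karamata's theorem states that such a function is $(W+o(1))/\sqrt{\pi t}$ as $t\to0$ if its transform is $(W+o(1))/\sqrt\lambda$ as $\lambda\to\infty$ [17]. This gives the second limit. ∎

## Appendix B: Proof of Lemma 2

Bogovskii's theorem [18] applies to a domain that is star-shaped with respect to a ball of radius comparable to its diameter. It states that every mean-zero $h\in L^2$ is the divergence of some $F\in H^1_0$ with $\|\nabla F\|\le C\|h\|$. The constant depends only on the dimension and on the ratio of the two lengths.

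We may assume $r\le cL$. Cover $\overline\Omega$ by boxes of size comparable to $r$, with bounded overlap, whose intersections $\Omega_i$ with $\Omega$ are domains of this kind. At the wall, use boxes aligned with the Lipschitz charts. Let $\zeta_i$ be a subordinate partition of unity with $|\nabla\zeta_i|\le C/r$.

Since $Y\cdot n=0$, the function $\nabla\cdot(\zeta_iY)$ has zero integral on $\Omega_i$. It is therefore the divergence of some $F_i\in H^1_0(\Omega_i)$. Poincaré's inequality gives

$$
\|F_i\|+r\|\nabla F_i\|\le C\big(\|Y1_{\Omega_i}\|+r\|1_{\Omega_i}\nabla\cdot Y\|\big).
$$

The sum $F=\sum_iF_i$ satisfies (14). ∎

## Appendix C: Proof of Lemma 3

Let $f$ be a mean-zero function in the domain of $A$. Put $h=(s-A)f$ and $\rho=\Pi f$. We construct $\phi\in H^1$ and $F\in H_0^1$ with $s\phi+\nabla\cdot F=\bar\rho$, using Neumann inverses of the Laplacian.

- If $|s|\ge\xi^2$, put $r=\min(|s|^{-1/2},|s|^{-1})$ and $\psi=(1-r^2\nabla^2)^{-1}\bar\rho$. Take $\phi=\psi/s$, and apply Lemma 2 to $Y=-r^2\nabla\psi$.
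- If $|s|<\xi^2$, take $\phi=0$, and apply Lemma 2 with $r=L$ to $Y=\nabla(\nabla^2)^{-1}\bar\rho$.

In the first case $\|\psi\|+r\|\nabla\psi\|\le2\|\rho\|$, and in the second $\|Y\|\le CL\|\rho\|$. In both cases, with $m=m(s)$,

$$
\|\phi\|\le Cm^{-1}\|\rho\|,\qquad \|\nabla\phi\|+(1+|s|)\|F\|+\|\nabla F\|\le Cm^{-1/2}\|\rho\|.
$$

The function $\Phi=\phi+\chi_0\cdot F/D$ is admissible by (W2). It satisfies

$$
\Pi(s-A^T)\Phi=\bar\rho,\qquad \|Q(s-A^T)\Phi\|\le Cm^{-1/2}\|\rho\|.
$$

Define

$$
n_f=m^{1/2}\|\rho\|+\|Qf\|,\qquad n_h=m^{-1/2}\|\Pi h\|+\|Qh\|.
$$

The identity $(\Phi,h)=((s-A^T)\Phi,f)$ gives $n_f\le C(n_h+\|Qf\|)$. For $s\in\Gamma$, (W1) gives

$$
\|Qf\|^2\le\operatorname{Re}(\bar f,h)+\kappa m\|f\|^2\le n_fn_h+\kappa n_f^2 .
$$

For small $\kappa$ these two inequalities imply $n_f\le Cn_h$, which contains both bounds in (15).

It remains to show that the resolvent exists. It does so for $\operatorname{Re}s>0$, and every point of $\Gamma$ is joined to that half-plane by a horizontal segment in $\Gamma$. A resolvent norm diverges on approach to the spectrum, and the estimate just proved excludes this along the segment. Hence $\Gamma$ contains no point of the spectrum on mean-zero functions. ∎
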